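\documentclass{amsart}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Ker}{Ker}

\title{Arithmetic surfaces with prescribed Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For every finite abelian group $A$, we construct an arithmetic surface over $\Z$ with Brauer group $A\times A$. All these surfaces have the same zeta function. It follows that every finite abelian group is the Brauer group of a regular scheme which is projective and flat over $\Z$.
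\end{abstract}
\maketitle

\section{Introduction and statement of results}

The Brauer group $\Br(V)=H^2_{et}(V,\mathbb G_m)$ of a scheme $V$ proper over $\Z$ is finite, according to a conjecture of M.~Artin. This paper is about the inverse problem: \emph{which finite abelian groups arise as $\Br(V)$, with $V$ regular, connected, projective and flat over $\Z$?}

In dimension one, $V$ is the spectrum of a ring of integers, and class field theory shows that $\Br(V)$ is killed by $2$. In dimension two, $\Br(V)$ is a close relative of the Tate--Shafarevich group of the Jacobian of the generic fibre, and its order enters the conjectural formula for the leading term at $s=1$ of the zeta function $\zeta(V,s)$. We show that all groups of the form $A\times A$ arise in dimension two, even when the Jacobian and the zeta function are held fixed. In higher dimensions there is no restriction at all.

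\subsection{History}\label{history}
Let $F$ be a number field. By an \emph{arithmetic surface} over $\mathcal O_F$ we mean a regular projective flat model $X$ of a smooth projective geometrically connected curve $C$ over $F$. Let $J$ be the Jacobian of $C$. The comparison of $\Br(X)$ with $\Sha(J/F)$ goes back to Artin and Tate \cite{Tate} and Grothendieck \cite{Gro}. If $C$ has a rational point, the two groups agree up to $2$-torsion.

Without a rational point, the local indices of $C$ intervene. This was studied by Milne \cite{Mil} and Gonz\'alez-Avil\'es \cite{GA}, and over function fields by Liu--Lorenzini--Raynaud \cite{LLR}. Geisser \cite{Gei} obtained a general formula for the order of $\Br(X)$, assuming that it is finite. His formula implies that the odd part of this order is a square. It also shows that the order can be large for a curve of genus one which is insoluble at many places. The order does not determine the group, however. For the curves considered below, the comparison presents the Brauer group as an extension of one copy of $A$ by another, and one has to control the class of this extension.

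The inverse problem for Tate--Shafarevich groups over $\Q$ has been studied mostly through the order modulo squares; see Poonen--Stoll \cite{PS}, Stein \cite{Ste} and Konstantinou \cite{Kon}. A basic difficulty in prescribing the whole group is that the abelian variety has to vary, while $\Sha$ has to be known at all primes at once. For Brauer groups, we shall need this knowledge for a single elliptic curve.

The idea of starting from an elliptic curve with trivial $\Sha$ and prescribing a torsor place by place is taken from Clark's work on the index \cite{Cla}. The period-index obstruction of O'Neil \cite{ON}, and the successive choice of auxiliary primes as in Clark--Sharif \cite{CS}, also play a part. The new point here is a choice of torsor for which the extension above splits.

\subsection{The results}
Our first theorem concerns surfaces over $\Z$.

\begin{theorem}\label{main}
Let $A$ be a finite abelian group.

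(i) There are infinitely many curves of genus one over $\Q$, with Jacobian $E: y^2=x^3-x$ and without real points, whose minimal regular models $X$ over $\Z$ satisfy
\[\Br(X)\cong A\times A.\]

(ii) There are infinitely many curves of genus one over $\Q$, with Jacobian $E: y^2=x^3+4x$, whose minimal regular models $X$ over $\Z$ satisfy
\[\Br(X)\cong A\times A\times \Z/2.\]

In both cases $\zeta(X,s)=\zeta(\mathcal E,s)$, where $\mathcal E$ is the minimal regular model of $E$.
\end{theorem}

Passing to Severi--Brauer schemes over $X$, one obtains the solution of the inverse problem.

\begin{corollary}\label{all}
Every finite abelian group is the Brauer group of a regular scheme which is projective and flat over $\Z$ and has geometrically connected generic fibre.
\end{corollary}

The construction applies to any elliptic curve over any number field. For a curve $C$ over $F$, put
\[B(C)=\Ker\Big(\Br(C)\to\prod_v\Br(C_v)\Big),\]
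where $v$ runs over all places of $F$. If $X$ is an arithmetic surface with generic fibre $C$, then $B(C)$ is a subgroup of $\Br(X)$, and the two are equal when $F$ is totally imaginary (\S\ref{models}).

\begin{theorem}\label{general}
Let $E$ be an elliptic curve over a number field $F$, with minimal regular model $\mathcal E$ over $\mathcal O_F$. Let $A$ be a finite abelian group. There are infinitely many curves $C$ of genus one with Jacobian $E$ such that
\[B(C)\cong\Sha(E/F)\times A\times A\]
and such that the minimal regular model $X$ of $C$ satisfies $\zeta(X,s)=\zeta(\mathcal E,s)$.
\end{theorem}

\begin{remark}
(i) These results are unconditional. In particular, Theorem \ref{general} does not assume that $\Sha(E/F)$ is finite.

(ii) By Theorem \ref{main} and \S\ref{history}, an odd integer is the order of the Brauer group of an arithmetic surface if and only if it is a square.

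(iii) Lichtenbaum and Ramachandran \cite[Theorem 2]{LR} have proved that Lichtenbaum's conjectural formula for the leading term of $\zeta(X,s)$ at $s=1$ follows from the Birch--Swinnerton-Dyer conjecture for the Jacobian. The latter is known for the two curves in Theorem \ref{main} (\S\ref{twocurves}). So Lichtenbaum's formula holds for all the surfaces in that theorem. Its left side stays the same while the Brauer group on its right side varies without bound.

(iv) The dimension of the scheme in Corollary \ref{all} depends on the group, and we do not determine the least possible dimension. Nor do we obtain anything about which groups occur as $\Sha$. \qed
\end{remark}

\subsection{Plan of the paper}
In \S\ref{background} we collect the facts that we need on Brauer groups of curves of genus one. In \S\ref{construction} we define a \emph{seed}, which is a torsor insoluble at exactly one finite place, and we modify it at one further place for each cyclic factor of $A$. The Brauer group of the resulting torsor is computed in \S\ref{computation}. The proofs are completed in \S\ref{proofs} by exhibiting seeds.

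\subsection*{Notations}
For a place $v$ of $F$, a subscript $v$ denotes base change to the completion $F_v$, both for curves and for cohomology classes. We use freely the exact sequence of class field theory
\begin{equation}\label{cft}
0\to\Br(F)\to\bigoplus_v\Br(F_v)\xrightarrow{\ \sum\inv_v\ }\Q/\Z\to0.
\end{equation}
The kernel of multiplication by $m$ on an abelian group $M$ is $M[m]$, and $\langle x\rangle$ is the subgroup generated by $x$. The $m$-Selmer group of $E$ is $\Sel_m\subset H^1(F,E[m])$.

\section{Brauer groups of curves of genus one}\label{background}

\subsection{The basic exact sequence}
Let $k$ be a number field or one of its completions, with absolute Galois group $\Gamma$. Let $C$ be a torsor under an elliptic curve $E$ over $k$, with class $\xi\in H^1(k,E)$. We identify $\Pic^0(\bar C)$ with $E(\bar k)$. The boundary map of
\[0\to E(\bar k)\to\Pic(\bar C)\to\Z\to0\]
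sends $1$ to $\xi$. Therefore
\[H^1(k,\Pic(\bar C))=H^1(k,E)/\langle\xi\rangle,\]
and the degrees of the elements of $\Pic(\bar C)^\Gamma$ are the multiples of the order of $\xi$. Since $\Br(\bar C)=0$ and $H^3(k,\mathbb G_m)=0$, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{HS}
0\to\Pic(C)\to\Pic(\bar C)^\Gamma\xrightarrow{\ \partial_C\ }\Br(k)\to\Br(C)\xrightarrow{\ \rho\ }H^1(k,E)/\langle\xi\rangle\to0.
\end{equation}
We write $\Br(C/k)$ for the image of $\partial_C$. It is zero if $C(k)\neq\emptyset$. A class in $\Br(C)$ is \emph{constant} if it comes from $\Br(k)$.

\begin{lemma}\label{local}
Let $k$ be a completion of a number field, and let $d$ be the order of $\xi$.

(i) One has $\Br(C/k)=\Br(k)[d]$.

(ii) If $k=\R$ and $\xi\ne0$, then $\partial_C(P)\neq0$ for every $P\in E(\R)$ outside the identity component, and $\Br(C)=0$.
\end{lemma}

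\begin{proof}
For non-archimedean $k$, part (i) combines two known results: the order of $\Br(C/k)$ is the index of $C$ (Roquette; see \cite{Li69}), and in genus one the index equals $d$ \cite{Li68}.

In (ii), the group $H^1(\R,E)$ is dual to $\pi_0(E(\R))$ \cite[I.3.7]{ADT}. So $E(\R)$ has two components and $H^1(\R,E)=\langle\xi\rangle$. As $C(\R)$ is empty, $\Pic^0(C)$ is generated by the classes $x+\bar x-y-\bar y$ with $x,y\in C(\mathbb C)$. These form a connected set containing $0$, so $\Pic^0(C)$ lies in the identity component of $E(\R)$. Now (\ref{HS}) gives (ii), and with it the archimedean case of (i).
\end{proof}

We also use the standard description of $H^1(k,E[n])$ for $n\geq2$; see \cite{ON} or \cite[\S1]{CFOSS}. Its elements correspond to isomorphism classes of pairs $(C,D)$, where $C$ is a torsor under $E$ and $D\in\Pic(\bar C)^\Gamma$ has degree $n$. The correspondence commutes with extension of $k$, and forgetting $D$ is the natural map to $H^1(k,E)$.

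\subsection{Finite coefficients}
For $m\geq1$ one has $H^1(\bar C,\mu_m)=E[m]$. Let $H^2(C,\mu_m)'$ be the kernel of the restriction $H^2(C,\mu_m)\to H^2(\bar C,\mu_m)$. The spectral sequence for $\mu_m$ gives an exact sequence
\begin{equation}\label{HSm}
\Br(k)[m]\to H^2(C,\mu_m)'\to H^1(k,E[m])\xrightarrow{\ d_2\ }H^3(k,\mu_m).
\end{equation}
The map $d_2$ is zero if $C(k)\ne\emptyset$.

\begin{definition}
A class $\alpha\in\Br(C)$ is \emph{attached} to $\eta\in H^1(k,E[m])$ if some element of $H^2(C,\mu_m)'$ maps both to $\alpha$ and to $\eta$. \qed
\end{definition}

This relation is preserved by extension of $k$ and by isomorphisms of torsors.

\begin{lemma}\label{attached}
Let $\eta\in H^1(k,E[m])$.

(i) If $\alpha$ is attached to $\eta$, then $m\alpha=0$ and $\rho(\alpha)$ is the image of $\eta$.

(ii) Two classes attached to $\eta$ differ by the image of an element of $\Br(k)[m]$. In particular, a class attached to $0$ comes from $\Br(k)[m]$.

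(iii) Let $k=F$ be a number field. Suppose that at each real place $v$ one has $\xi_v=0$ or $\eta_v=0$. Then there is a class attached to $\eta$.
\end{lemma}

\begin{proof}
Part (i) is the functoriality of the spectral sequence for $\mu_m\to\mathbb G_m$. Part (ii) follows from (\ref{HSm}). In (iii), the class $d_2(\eta)$ vanishes at every real place. It is therefore zero, because $H^3(F,\mu_m)$ injects into the product of the groups $H^3(F_v,\mu_m)$ over the real places \cite[I.4.10]{ADT}.
\end{proof}

\subsection{Regular models}\label{models}
Let $X$ be an arithmetic surface over $\mathcal O_F$ with generic fibre $C$. Purity and Artin's theorem that $\Br(X\otimes\mathcal O_{F_v})=0$ give an exact sequence
\begin{equation}\label{purity}
0\to\Br(X)\to\Br(C)\to\bigoplus_{v\ \mathrm{finite}}\Br(C_v);
\end{equation}
see \cite[\S\S3--4]{Gro} and \cite[\S2]{Mil}. In particular, a class in $\Br(C)$ vanishes at almost all places. As $\Br(C_v)=0$ for complex $v$, we obtain
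\begin{equation}\label{real}
B(C)=\Ker\Big(\Br(X)\to\bigoplus_{v\ \mathrm{real}}\Br(C_v)\Big).
\end{equation}

\begin{lemma}\label{zeta}
Let $C$ be a torsor under $E$ over $F$ which has a local point at every place of bad reduction of $E$. Then the minimal regular models $X$ of $C$ and $\mathcal E$ of $E$ have the same zeta function.
\end{lemma}

\begin{proof}
We compare the fibres over a finite place $v$, with residue field of order $q$. Minimal regular models commute with completion and with unramified base change \cite[\S9.3]{Liu}. So if $C(F_v)\neq\emptyset$, the two fibres are isomorphic.

Otherwise $E$ has good reduction at $v$. By \cite[Theorem 6.6]{LLR}, the geometric fibre of $X$ has type $mT$ for some $m\geq 1$, where $T$ is the Kodaira type of $E$. Here $T=I_0$, so both fibres are geometrically irreducible. For any regular model, a geometrically irreducible fibre has zeta function
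\[\frac{L_v(t)}{(1-t)(1-qt)},\]
where $L_v(t)$ is the local $L$-polynomial of the Jacobian \cite[\S6.2]{LR}. The Jacobian is $E$ for both models.
\end{proof}

\section{Construction of the torsors}\label{construction}

Fix an elliptic curve $E$ over a number field $F$ and an integer $n\ge2$. Write $\Sha=\Sha(E/F)$. Call a finite set $\Sigma$ of places \emph{large} if it contains the archimedean places, the places dividing $n$ and the places of bad reduction of $E$.

Let $\Sigma$ be large, $v\notin\Sigma$ and $m\mid n$. Then the unramified subgroup of $H^1(F_v,E[m])$ is
\begin{equation}\label{unram}
H^1_{ur}(F_v,E[m])=E(F_v)/m=\Ker\big(H^1(F_v,E[m])\to H^1(F_v,E)\big).
\end{equation}
Let $H_\Sigma(m)\subset H^1(F,E[m])$ be the group of classes unramified outside $\Sigma$. It is finite and contains $\Sel_m$.

\subsection{Torsors insoluble at one place}

\begin{proposition}\label{oneplace}
Let $\Sigma$ be large and let $m\mid n$. There are a place $v\notin\Sigma$ and a class $\eta\in H^1(F,E[m])$ such that:

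(i) $\eta_w=0$ for all $w\in\Sigma$;

(ii) the image of $\eta$ in $H^1(F_w,E)$ has order $m$ for $w=v$, and is zero for $w\ne v$;

(iii) for every $m'\mid n$, all classes in $H_\Sigma(m')$ vanish at $v$.
\end{proposition}

\begin{proof}
Choose a finite Galois extension $L/F$ which contains $F(E[n])$ and over which all classes in the finitely many groups $H_\Sigma(m')$ become trivial. Let $v\notin\Sigma$ split completely in $L$. Then (iii) holds.

Let $H\subset H^1(F,E[m])$ be the group of classes which vanish at the places of $\Sigma$ and are unramified outside $\Sigma\cup\{v\}$. Identify $E[m]$ with its Cartier dual by the Weil pairing. Poitou--Tate duality, in the form \cite[Theorem 2.3.4]{MR}, says that the images of
\[H\to H^1(F_v,E[m])/H^1_{ur}(F_v,E[m])\qquad\textrm{and}\qquad H_\Sigma(m)\to H^1_{ur}(F_v,E[m])\]
are exact annihilators of each other under the local pairing. The second map is zero by (iii), so the first is onto.

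By (\ref{unram}), the target of the first map is $H^1(F_v,E)[m]$. This group is dual to $E(F_v)/m$, which is isomorphic to $(\Z/m)^2$ because $v\nmid m$ and $E[m]\subset E(F_v)$. Take for $\eta\in H$ a preimage of an element of order $m$. Then (i) holds, and (ii) follows from (\ref{unram}).
\end{proof}

\subsection{Seeds}
For a torsor $C$ with class $\xi$, define
\begin{align*}
N(C)&=\{b\in\Br(F)\ :\ b_v\in\Br(C_v/F_v)\textrm{ for all }v\},\\
T(C)&=\{x\in H^1(F,E)\ :\ x_v\in\langle\xi_v\rangle\textrm{ for all }v\}.
\end{align*}
Comparing (\ref{HS}) over $F$ and over the fields $F_v$, we get an exact sequence
\begin{equation}\label{basic}
0\to N(C)/\Br(C/F)\to B(C)\xrightarrow{\ \rho\ }T(C)/\langle\xi\rangle.
\end{equation}

\begin{definition}\label{seed}
Let $\eta_0\in H^1(F,E[n])$, with image $\xi_0\in H^1(F,E)$ and corresponding torsor $C_0$. We call $\eta_0$ a \emph{seed} of level $n$ if the following hold.
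\begin{itemize}
\item[(S1)] The class $\xi_0$ has order $n$ at one finite place $v_0$, where $E$ has good reduction, and it vanishes at all other finite places.
\item[(S2)] One has $N(C_0)=\Br(C_0/F)$, and $C_0$ has a divisor of degree $n$.
\item[(S3)] One has $T(C_0)=\Sha\oplus\langle\xi_0\rangle$.
\item[(S4)] For every $m\mid n$, each element of $\Sha[m]$ has a lift to $\Sel_m$ which vanishes at every place $v$ with $(\xi_0)_v\neq0$. \qed
\end{itemize}
\end{definition}

\subsection{Modifying a seed}\label{modify}
Let $\eta_0$ be a seed of level $n$, and let
\[A=\Z/n_1\times\cdots\times\Z/n_r,\qquad n_i\mid n.\]
Choose a large set $\Sigma_0$ containing $v_0$. For $i=1,\dots,r$ in turn, apply Proposition \ref{oneplace} with $\Sigma=\Sigma_0\cup\{v_1,\dots,v_{i-1}\}$ and $m=n_i$. This gives a place $v_i$ and a class $\eta_i\in H^1(F,E[n_i])$. Let $\xi_i\in H^1(F,E)$ be the image of $\eta_i$, and let $C_i$ be the corresponding torsor.

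By (\ref{unram}), the classes $\eta_0,\dots,\eta_{i-1}$ are unramified outside the set $\Sigma$ used at step $i$. So the following hold for $1\le i\le r$.
\begin{itemize}
\item[(a)] The class $\xi_i$ has order $n_i$, both over $F$ and at $v_i$. It vanishes at all other places.
\item[(b)] The class $\eta_i$ vanishes at the archimedean places and at $v_j$ for $0\le j\le r$, $j\ne i$.
\item[(c)] The class $\eta_0$ vanishes at $v_i$, and so do all classes in $\Sel_m$ for $m\mid n$.
\end{itemize}
The curve that we are after is the torsor $C$ with class
\begin{equation}\label{xi}
\xi=\xi_0+\xi_1+\cdots+\xi_r.
\end{equation}
The class $\xi$ has order $n$. It agrees with $\xi_i$ at $v_i$ for $i\ge1$, and with $\xi_0$ at all other places.

\section{Computation of the Brauer group}\label{computation}

In this section $C$ is the torsor (\ref{xi}). Our aim is the following.

\begin{theorem}\label{structure}
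One has $B(C)\cong\Sha\times A\times A$.
\end{theorem}

We first compute the outer terms of (\ref{basic}). We then show that $\rho$ is onto and that the sequence splits.

\subsection{The outer terms}
For $i\geq1$, an element of $\Br(C_i/F)$ vanishes at all places other than $v_i$, by (a). So (\ref{cft}) gives
\begin{equation}\label{Ci}
\Br(C_i/F)=0\qquad(1\le i\le r).
\end{equation}

\begin{lemma}\label{relative}
One has $\Br(C/F)=N(C_0)$, and $C$ has a divisor of degree $n$.
\end{lemma}

\begin{proof}
For $0\le i\le r$, let $\theta_i\in H^1(F,E[n])$ be the image of $\eta_i$, and put $\theta=\sum\theta_i$. Let $(C_i,D_i)$ and $(C,D)$ be the pairs corresponding to $\theta_i$ and $\theta$. Since $\xi$ and $\xi_0$ have order $n$,
\[\Pic(\bar C)^\Gamma=E(F)\oplus\Z D,\qquad \Pic(\bar C_0)^\Gamma=E(F)\oplus\Z D_0.\]
We claim that
\begin{equation}\label{same}
\partial_C(P+jD)=\partial_{C_0}(P+jD_0)\qquad\textrm{for all }P\in E(F),\ j\in\Z.
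\end{equation}
This can be checked at each place $v$.
\begin{itemize}
\item Suppose that $v$ is archimedean or $v=v_0$. Then $\theta_v=(\theta_0)_v$ by (b). So the pairs $(C,D)$ and $(C_0,D_0)$ are isomorphic over $F_v$, and the two sides agree at $v$.
\item Suppose that $v=v_i$ with $i\ge1$. The right side vanishes at $v$ because $C_0(F_v)\ne\emptyset$. By (b) and (c) we have $\theta_v=(\theta_i)_v$, so $\partial_C(D)_v=\partial_{C_i}(D_i)_v$. This is zero by (\ref{Ci}). Applying (c) to the image of $P$ in $\Sel_n$, we find $P\in nE(F_v)$. As $\Br(C_v/F_v)$ is killed by $n$ (Lemma \ref{local}), it follows that $\partial_C(P)_v=0$.
\item At any other place both curves have a point, and both sides vanish.
\end{itemize}
This proves (\ref{same}). Hence $\Br(C/F)=\Br(C_0/F)$, which is $N(C_0)$ by (S2). Again by (S2), some class $P+D_0$ lies in the kernel of $\partial_{C_0}$. Then $P+D$ lies in the kernel of $\partial_C$, so it is the class of a divisor on $C$.
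\end{proof}

\begin{proposition}\label{outer}
(i) The group $K=N(C)/\Br(C/F)$ is isomorphic to $A$.

(ii) The group $Q=T(C)/\langle\xi\rangle$ is
\[Q=\Sha\oplus\langle\xi_1\rangle\oplus\cdots\oplus\langle\xi_r\rangle\cong\Sha\times A.\]
\end{proposition}

\begin{proof}
(i) By Lemma \ref{local}, the invariants at $v_1,\dots,v_r$ define a map
\[N(C)\to\bigoplus_{i=1}^r\tfrac1{n_i}\Z/\Z,\]
and its kernel is $N(C_0)$. The map is onto by (\ref{cft}), since an element of $N(C)$ may have any invariant in $\frac1n\Z/\Z$ at $v_0$. Now apply Lemma \ref{relative}.

(ii) By (a) and (S3),
\[T(C)=T(C_0)\oplus\bigoplus_{i=1}^r\langle\xi_i\rangle=\Sha\oplus\bigoplus_{i=0}^r\langle\xi_i\rangle.\]
Since $\xi_0$ has order $n$ and each $n_i$ divides $n$, the summand $\langle\xi_0\rangle$ may be replaced by $\langle\xi\rangle$.
\end{proof}

\subsection{Lifting to locally trivial classes}
If $\alpha\in\Br(C)$ and $\rho(\alpha)\in Q$, then $\alpha_v$ is constant for every $v$, by (\ref{HS}). The next lemma removes these local constants.

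\begin{lemma}\label{adjust}
Let $\alpha\in\Br(C)$ with $\rho(\alpha)\in Q$.

(i) There is $b\in\Br(F)$ such that $\alpha-b\in B(C)$.

(ii) If $\alpha_v$ comes from $\Br(F_v)[m]$ for every $v$, then one can take $b\in\Br(F)[m]$.
\end{lemma}

\begin{proof}
Choose $c_v\in\Br(F_v)$ with image $\alpha_v$. We take $c_v=0$ whenever $\alpha_v=0$, which is so for almost all $v$. In case (ii) we take all $c_v$ to be killed by $m$. Put $\sigma=\sum_v\inv_v(c_v)$.

Let $z$ be a divisor of degree $n$ on $C$ (Lemma \ref{relative}). Evaluating $\alpha$ on $z$ gives a class $\alpha(z)\in\Br(F)$ with local components $nc_v$. So $n\sigma=0$ by (\ref{cft}).

Since $\xi$ has order $n$ at $v_0$, Lemma \ref{local} allows us to subtract from $c_{v_0}$ the class of invariant $\sigma$ without changing its image in $\Br(C_{v_0})$. In case (ii) we have $m\sigma=0$, so the new $c_{v_0}$ is still killed by $m$. The invariants now add up to zero, and (\ref{cft}) provides $b$ with $b_v=c_v$ for all $v$.
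\end{proof}

By part (i) and the surjectivity of $\rho$ in (\ref{HS}), the sequence (\ref{basic}) becomes a short exact sequence
\begin{equation}\label{extension}
0\to K\to B(C)\xrightarrow{\ \rho\ }Q\to0.
\end{equation}

\begin{proposition}\label{orders}
For every $m\mid n$, the map $B(C)[m]\to Q[m]$ is onto.
\end{proposition}

\begin{proof}
We lift the elements of $\Sha[m]$ and the classes $\xi_i$ separately. In both cases we use the following observation. Suppose that $\xi_v=0$, so that $\Br(F_v)$ injects into $\Br(C_v)$. Then a constant class on $C_v$ which is killed by an integer comes from an element of $\Br(F_v)$ killed by the same integer.

\emph{Lifting $s\in\Sha[m]$.} Let $\eta\in\Sel_m$ be a lift of $s$ as in (S4). By (S4) and (c), $\eta$ vanishes at every place $v$ with $\xi_v\neq0$. Lemma \ref{attached} gives a class $\alpha\in\Br(C)[m]$ attached to $\eta$, with $\rho(\alpha)=s$. For every $v$, the class $\alpha_v$ comes from $\Br(F_v)[m]$. Indeed, this follows from the observation if $\xi_v=0$, and from Lemma \ref{attached}(ii) if $\xi_v\ne0$. By Lemma \ref{adjust}(ii), $s$ lifts to $B(C)[m]$.

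\emph{Lifting $\xi_i$, for $i\ge1$.} The class $\eta_i$ vanishes at the real places. So Lemma \ref{attached} gives a class $\alpha\in\Br(C)[n_i]$ attached to $\eta_i$, with $\rho(\alpha)=\xi_i$. We claim that $\alpha_v$ comes from $\Br(F_v)[n_i]$ for every $v$. If $v\ne v_i$, then $\xi_v=0$ or $(\eta_i)_v=0$ by (b), and we argue as before.

For $v=v_i$ we use the curve $C_i$. By Lemma \ref{attached}, there is also a class $\alpha'\in\Br(C_i)[n_i]$ attached to $\eta_i$. Its image in $H^1(F,E)/\langle\xi_i\rangle$ is zero, so $\alpha'$ comes from some $b'\in\Br(F)$. By (\ref{Ci}), we have $n_ib'=0$. Over $F_v$ the torsors $C$ and $C_i$ are isomorphic. Under such an isomorphism, $\alpha_v$ and $\alpha'_v$ are both attached to $(\eta_i)_v$. By Lemma \ref{attached}(ii), they differ by the image of an element of $\Br(F_v)[n_i]$. Since $\alpha'_v$ comes from $b'_v\in\Br(F_v)[n_i]$, the claim follows.

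Lemma \ref{adjust}(ii) now gives $\alpha_i\in B(C)[n_i]$ with $\rho(\alpha_i)=\xi_i$.

Finally, let $x\in Q[m]$. By Proposition \ref{outer}(ii), we can write $x=s+\sum_{i\geq1} k_i\xi_i$ with $s\in\Sha[m]$ and $n_i\mid mk_i$. Each $k_i\alpha_i$ is then killed by $m$, so $x$ lifts to $B(C)[m]$.
\end{proof}

\subsection{The extension splits}

\begin{proof}[Proof of Theorem \ref{structure}]
We show that $K$ is a pure subgroup of $B(C)$, that is, $K\cap MB(C)=MK$ for every $M\geq1$.

First let $m\mid n$, and suppose that $y\in B(C)$ and $my\in K$. Then $\rho(y)\in Q[m]$. By Proposition \ref{orders}, there is $y'\in B(C)[m]$ with $\rho(y')=\rho(y)$. So $my=m(y-y')\in mK$.

For general $M$, put $m=\gcd(M,n)$. Since $nK=0$, we get
\[K\cap MB(C)\subset K\cap mB(C)=mK=MK.\]
A pure subgroup of finite exponent in an arbitrary abelian group is a direct summand \cite[Theorem 7]{Kap}. So (\ref{extension}) splits, and the theorem follows from Proposition \ref{outer}.
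\end{proof}

\section{Proofs of the main results}\label{proofs}

Every torsor $C$ obtained as in \S\ref{modify} has local points at the places of bad reduction of $E$. So Lemma \ref{zeta} gives all the assertions about zeta functions. It remains to find seeds, and to pass from $B(C)$ to $\Br(X)$.

In each construction below, $v_0$ can be chosen outside any given finite set. We have $C(F_{v_0})=\emptyset$, whereas a given curve is insoluble at only finitely many places. So each construction yields infinitely many non-isomorphic curves.

\subsection{Seeds with points at the archimedean places}\label{seedone}

\begin{proof}[Proof of Theorem \ref{general}]
Let $n\ge2$ be a multiple of the exponent of $A$. Apply Proposition \ref{oneplace} with $m=n$ and any large $\Sigma$, and call the resulting place and class $v_0$ and $\eta_0$. The class $\xi_0$ has order $n$ at $v_0$ and vanishes at all other places, including the archimedean ones. This gives (S1) and (S3). Condition (S4) follows from Proposition \ref{oneplace}(iii).

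An element of $N(C_0)$ vanishes outside $v_0$, so $N(C_0)=0$ by (\ref{cft}). Hence $\partial_{C_0}=0$, and a class of degree $n$ in $\Pic(\bar C_0)^\Gamma$ comes from a divisor. This gives (S2).

Thus $\eta_0$ is a seed, and Theorem \ref{structure} applies.
\end{proof}

\subsection{Two curves of conductor $32$}\label{twocurves}
The curves $y^2=x^3-x$ and $y^2=x^3+4x$ over $\Q$ have rank zero and trivial Tate--Shafarevich group, and they satisfy the full Birch--Swinnerton-Dyer conjecture. This goes back to Rubin \cite{Rub}. It also follows from the tables in \cite{Cre} and the theorem that the full conjecture holds for all elliptic curves over $\Q$ of analytic rank at most one and conductor less than $5000$ \cite{CM}.

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $E$ be the curve $y^2=x^3+4x$, and let $n$ be an even multiple of the exponent of $A$. Take the seed of \S\ref{seedone}. Then $B(C)\cong A\times A$.

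Since $E(\R)$ is connected, $H^1(\R,E)=0$. So $\Br(C_\R)=\Br(\R)=\Z/2$ by (\ref{HS}), and (\ref{real}) gives an exact sequence
\[0\to B(C)\to\Br(X)\to\Z/2.\]
Let $b\in\Br(\Q)$ have invariant $\frac12$ at $v_0$ and at $\infty$, and $0$ elsewhere. As $n$ is even, $b$ vanishes on $C_{v_0}$ by Lemma \ref{local}. So $b$ defines an element of $\Br(X)$, by (\ref{purity}). This element is killed by $2$ and has non-zero image in $\Z/2$. Hence $\Br(X)\cong B(C)\times\Z/2$.
\end{proof}

\subsection{Seeds without real points}
To remove the factor $\Z/2$, we make the seed insoluble over $\R$.

\begin{proposition}\label{seedtwo}
Let $E$ be the curve $y^2=x^3-x$ over $\Q$. Let $n$ be even, and let $p\equiv-1\pmod{4n}$ be a prime. There is a seed of level $n$ with $v_0=p$ and $C_0(\R)=\emptyset$.
\end{proposition}

\begin{proof}
The group $E(\Q)=E[2]$ is generated by $P_1=(1,0)$ and $P_0=(0,0)$. The point $P_1$ lies on the identity component of $E(\R)$, and $P_0$ does not. By local duality, $H^1(\Q_v,E)$ is the character group of $E(\Q_v)$, or of $\pi_0(E(\R))$ if $v=\infty$. Since $\Sha=0$, the Cassels--Tate dual exact sequence \cite[\S I.6]{ADT} reads
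\begin{equation}\label{cassels}
0\to H^1(\Q,E)\to\bigoplus_vH^1(\Q_v,E)\to\operatorname{Hom}(E(\Q),\Q/\Z).
\end{equation}
The last map adds the restrictions of the local characters to $E(\Q)$. The non-zero character $\chi_\infty$ of $\pi_0(E(\R))$ has $\chi_\infty(P_1)=0$ and $\chi_\infty(P_0)=\frac12$.

We construct a matching character at $p$. As $p\equiv3\pmod4$, the group $E(\F_p)$ has order $p+1$. It contains $E[2]$, and its smaller invariant factor divides $p-1$ by the Weil pairing. So
\[E(\F_p)\cong\Z/\tfrac{p+1}2\times\Z/2.\]
Let $G$ be a point of order $\frac{p+1}2$. The only point of order $2$ in $2E(\F_p)$ is $\frac{p+1}4G$. Now $p\equiv7\pmod8$, so the differences $1-0$ and $1-(-1)$ of the roots of $x^3-x$ are squares modulo $p$. Therefore $P_1\in2E(\F_p)$. It follows that
\[P_1=\tfrac{p+1}4G,\qquad E(\F_p)=\langle G\rangle\oplus\langle P_0\rangle.\]
Define a character $\chi_p$ by $\chi_p(G)=\frac1n$ and $\chi_p(P_0)=\frac12$, and pull it back to $E(\Q_p)$. It has order $n$. Since $4n\mid p+1$, we have $\chi_p(P_1)=0$.

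Thus $\chi_\infty+\chi_p$ vanishes on $E(\Q)$. By (\ref{cassels}), there is a class $\xi_0\in H^1(\Q,E)$ of order $n$ whose only non-zero local components are $\chi_\infty$ and $\chi_p$. Let $\eta_0\in H^1(\Q,E[n])$ be any lift of $\xi_0$. Condition (S1) holds by construction, and (S4) holds because $\Sha=0$.

For (S3), let $x\in T(C_0)$. After subtracting a multiple of $\xi_0$, we may assume that $x$ vanishes at all finite places. Then $x_\infty(P_0)=0$ by (\ref{cassels}). So $x_\infty=0$, and hence $x=0$.

For (S2), note that $N(C_0)=\{0,b\}$ by Lemma \ref{local} and (\ref{cft}), where $b$ has invariant $\frac12$ at $p$ and at $\infty$. By Lemma \ref{local}(ii), the class $\partial_{C_0}(P_0)$ is non-zero, so it equals $b$. Hence $\Br(C_0/\Q)=N(C_0)$. If $D_0\in\Pic(\bar C_0)^\Gamma$ has degree $n$, then one of $D_0$ and $D_0+P_0$ lies in the kernel of $\partial_{C_0}$. So $C_0$ has a divisor of degree $n$.
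\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $n$ be an even multiple of the exponent of $A$. Dirichlet's theorem provides infinitely many primes $p\equiv-1\pmod{4n}$. Take the seed of Proposition \ref{seedtwo}, and let $C$ be the torsor (\ref{xi}). Then $C(\R)=\emptyset$, so $\Br(C_\R)=0$ by Lemma \ref{local}(ii). By (\ref{real}) and Theorem \ref{structure},
\[\Br(X)=B(C)\cong A\times A.\qedhere\]
\end{proof}

\subsection{Higher dimensions}

\begin{proof}[Proof of Corollary \ref{all}]
Let $V$ be a regular scheme, projective and flat over $\Z$, with geometrically connected generic fibre. Let $\alpha\in\Br(V)$. We use two theorems of Gabber. Since $V$ has an ample line bundle, $\alpha$ is the class of an Azumaya algebra \cite{dJ}, and hence of a Severi--Brauer scheme $W\to V$. The map $\Br(V)\to\Br(W)$ is onto, with kernel $\langle\alpha\rangle$ \cite[Chapter II]{Gab}.

The morphism $W\to V$ is smooth and projective with geometrically connected fibres. So $W$ has all the properties assumed of $V$. By iterating, we see that every quotient of $\Br(V)$ by a finite subgroup is the Brauer group of such a scheme. Apply this to a surface $X$ as in Theorem \ref{main}(i) and the subgroup $A\times0$ of $\Br(X)\cong A\times A$.
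\end{proof}

\begin{thebibliography}{99}

\bibitem{Cla} P.~L. Clark, \emph{There are genus one curves of every index over every number field}, J. Reine Angew. Math. \textbf{594} (2006), 201--206.

\bibitem{CS} P.~L. Clark and S.~Sharif, \emph{Period, index and potential $\Sha$}, Algebra Number Theory \textbf{4} (2010), 151--174.

\bibitem{Cre} J.~E. Cremona, \emph{Algorithms for modular elliptic curves}, 2nd ed., Cambridge University Press, 1997.

\bibitem{CFOSS} J.~E. Cremona, T.~A. Fisher, C.~O'Neil, D.~Simon and M.~Stoll, \emph{Explicit $n$-descent on elliptic curves. I. Algebra}, J. Reine Angew. Math. \textbf{615} (2008), 121--155.

\bibitem{CM} B.~Creutz and R.~L. Miller, \emph{Second isogeny descents and the Birch and Swinnerton-Dyer conjectural formula}, J. Algebra \textbf{372} (2012), 673--701.

\bibitem{dJ} A.~J. de Jong, \emph{A result of Gabber}, preprint; see also J.-L. Colliot-Th\'el\`ene and A.~N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021, Chapter 4.

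\bibitem{Gab} O.~Gabber, \emph{Some theorems on Azumaya algebras}, in: Groupe de Brauer, Lecture Notes in Math. \textbf{844}, Springer, 1981, 129--209.

\bibitem{Gei} T.~H. Geisser, \emph{Comparing the Brauer group to the Tate--Shafarevich group}, J. Inst. Math. Jussieu \textbf{19} (2020), 965--970.

\bibitem{GA} C.~D. Gonz\'alez-Avil\'es, \emph{Brauer groups and Tate--Shafarevich groups}, J. Math. Sci. Univ. Tokyo \textbf{10} (2003), 391--419.

\bibitem{Gro} A.~Grothendieck, \emph{Le groupe de Brauer III: exemples et compl\'ements}, in: Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem{Kap} I.~Kaplansky, \emph{Infinite abelian groups}, University of Michigan Press, 1954.

\bibitem{Kon} A.~Konstantinou, \emph{A note on the order of the Tate--Shafarevich group modulo squares}, preprint, 2024.

\bibitem{Li68} S.~Lichtenbaum, \emph{The period-index problem for elliptic curves}, Amer. J. Math. \textbf{90} (1968), 1209--1223.

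\bibitem{Li69} S.~Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. \textbf{7} (1969), 120--136.

\bibitem{LR} S.~Lichtenbaum and N.~Ramachandran, \emph{Values of zeta functions of arithmetic surfaces at $s=1$}, arXiv preprint, 2021.

\bibitem{Liu} Q.~Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem{LLR} Q.~Liu, D.~Lorenzini and M.~Raynaud, \emph{N\'eron models, Lie algebras, and reduction of curves of genus one}, Invent. Math. \textbf{157} (2004), 455--518; corrigendum, ibid. \textbf{214} (2018), 593--604.

\bibitem{MR} B.~Mazur and K.~Rubin, \emph{Kolyvagin systems}, Mem. Amer. Math. Soc. \textbf{168} (2004), no.~799.

\bibitem{Mil} J.~S. Milne, \emph{Comparison of the Brauer group with the Tate--\v{S}afarevi\v{c} group}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{28} (1982), 735--743.

\bibitem{ADT} J.~S. Milne, \emph{Arithmetic duality theorems}, 2nd ed., BookSurge, 2006.

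\bibitem{ON} C.~O'Neil, \emph{The period-index obstruction for elliptic curves}, J. Number Theory \textbf{95} (2002), 329--339.

\bibitem{PS} B.~Poonen and M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. (2) \textbf{150} (1999), 1109--1149.

\bibitem{Rub} K.~Rubin, \emph{Tate--Shafarevich groups and $L$-functions of elliptic curves with complex multiplication}, Invent. Math. \textbf{89} (1987), 527--559.

\bibitem{Ste} W.~A. Stein, \emph{Shafarevich--Tate groups of nonsquare order}, in: Modular curves and abelian varieties, Progr. Math. \textbf{224}, Birkh\"auser, 2004, 277--289.

\bibitem{Tate} J.~Tate, \emph{On the conjectures of Birch and Swinnerton-Dyer and a geometric analog}, S\'eminaire Bourbaki, Exp. 306 (1966).

\end{thebibliography}
\end{document}
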